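\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\dv}{div}

\title{The conformal curvature formula\\ under upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riemannian formula for the curvature of a conformally changed metric, including its gradient term, holds as an inequality in every space with an upper curvature bound. We also prove that, up to completion, the CAT(0) property survives the conformal change by any lower semi-continuous, semi-convex function whose gradient flow does not increase area.
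\end{abstract}

\section{Introduction}

\subsection{Main results}

Multiply all lengths in a Riemannian manifold by a smooth function $e^f=1/w$. Then the sectional curvature $K$ of a tangent plane $\Pi$ turns into
\begin{equation}\label{eq:smooth}
\bar K=e^{-2f}\big(K-\tr_\Pi\Hess f-|\nabla^\perp f|^2\big)=w^2K+w\tr_\Pi\Hess w-|\nabla w|^2,
\end{equation}
where $\nabla^\perp f$ is the part of the gradient normal to $\Pi$. The deformed space $e^f\cdot X$ makes sense for any length space $X$. How much of \eqref{eq:smooth} remains true if $X$ only has an upper curvature bound in the sense of Alexandrov?

Lytchak and Stadler \cite{LS1} proved that $e^f\cdot X$ is CAT(0) if $X$ is CAT(0) and $f$ is continuous, convex and bounded from below. In \cite{LS2} they treated bounded, Lipschitz, $\lambda$-convex functions on CAT($\kappa$) spaces and obtained the curvature bound $\sup(\kappa-2\lambda)e^{-2f}$.\footnote{The arXiv version of \cite{LS2} has $4\lambda$, owing to a factor $2$ in its normalization of the Gauss curvature. The function $\lambda|x|^2/2$ on $\R^2$ shows that the constant has to be $2\lambda$. We quote \cite{LS2} in the standard normalization.} These results see the least eigenvalue of the Hessian rather than its trace on planes. They also discard the gradient term, which in the half-space model of hyperbolic space accounts for all of the curvature. We recover both the trace and the gradient term.

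Semi-convex functions in this paper are only required to be lower semi-continuous, and semi-concave functions to be upper semi-continuous. The gradient flow $\Phi_t$ of a semi-convex function points downwards. That of a semi-concave function $w$ points upwards, and $|\nabla w|$ denotes the ascending slope. Following a suggestion in \cite{LS1}, we read the trace of the Hessian off the flow. We say that the flow \emph{expands area at rate at most $\mu$} if
\[
\Area(\Phi_t\circ u)\le e^{\mu t}\Area(u)
\]
for all Lipschitz discs $u$ and all $t\geq0$ for which $\Phi_t\circ u$ is defined. For smooth $w$ this says that $\tr_\Pi\Hess w\le\mu$ for all $\Pi$. For a $\lambda$-convex function it holds with $\mu=-2\lambda$, so locally it always holds with some $\mu$.

\begin{theorem}\label{thm:main}
Let $X$ be a length space of curvature at most $\kappa$ and let $w:X\to(0,\infty)$ be semi-concave. Assume that the gradient flow of $w$ expands area at rate at most $\mu$ and that $|\nabla w|\ge p\ge0$. Then $w^{-1}\cdot X$ has curvature at most
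\[
\sup_X\,(\kappa w^2+\mu w)-p^2 .
\]
\end{theorem}

No local compactness or dimension bound is assumed. For continuous $w$ the theorem has a pointwise form. Let $K_X(x)$ be the infimum of the upper curvature bounds of neighborhoods of $x$. Let $\mu_w(x)$ be the infimum of all $\mu$ such that, within some neighborhood of $x$, the flow of $w$ expands area at rate at most $\mu$.

\begin{corollary}\label{cor:main}
Let $X$ have curvature bounded above, let $w:X\to(0,\infty)$ be continuous and semi-concave, and put $Y=w^{-1}\cdot X$. Then at every point
\begin{equation}\label{eq:point}
K_Y\le w^2K_X+w\,\mu_w-|\nabla w|^2 .
\end{equation}
\end{corollary}

By \eqref{eq:smooth}, equality holds for every smooth $w$ on a space form of dimension at least two. The corollary applies to $w=e^{-f}$ whenever $f$ is locally Lipschitz and semi-convex. Each of the three terms on the right of \eqref{eq:point} is upper semi-continuous. One might hope that it suffices to check \eqref{eq:smooth} point by point and plane by plane, with no such regularization. In Section \ref{sec:ex} we show that this is false, even for flat $X$. We also show that semi-concavity cannot be replaced by superharmonicity on minimal discs.

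Together with the Cartan--Hadamard theorem, Corollary \ref{cor:main} carries the conformal models of hyperbolic space over to singular spaces. Write $d$ for the distance to the center of a ball. Then $w^{-1}\cdot X$ is a complete CAT($-1$) space in each of the following cases.
\begin{itemize}
\item $X$ is an open unit ball in a CAT(0) space and $w=(1-d^2)/2$. Here $\mu_w\le-2$ and $|\nabla w|=d$.
\item $X=\{b<0\}$ for a Busemann function $b$ on a CAT(0) space and $w=-b$. Here $\mu_w\le0$ and $|\nabla w|=1$.
\item $X$ is an open ball of radius $\pi/2$ in a CAT(1) space and $w=\cos d$. Here $\mu_w\le-2w$ and $|\nabla w|=\sin d$.
\end{itemize}
The last case reaches the radius excluded in \cite[Theorem 1.1]{LS2}. If $w$ is the distance to the boundary of a Euclidean domain, then \eqref{eq:point} gives the local bound $2-|\nabla w|^2$ for the quasihyperbolic metric; compare the CAT(2) theorem of Ikonen and Pandey \cite{IP}.

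Our second theorem concerns the first expression in \eqref{eq:smooth}. In its introduction, \cite{LS1} proposes to replace convexity by a condition on areas, and to drop continuity and the lower bound on $f$. Both can be done at once.

\begin{theorem}\label{thm:f}
Let $X$ be a length space of curvature at most $\kappa$. Let $f:X\to(-\infty,\infty]$ be a semi-convex function whose gradient flow expands area at rate at most $\mu$. Then $e^f\cdot X$ has curvature at most $\sup\,(\kappa+\mu)e^{-2f}$. If $X$ is CAT(0) and $\mu=0$, then the completion of $e^f\cdot X$ is CAT(0).
\end{theorem}

The proof of Theorem \ref{thm:f} follows the plan of \cite{LS1}: a curve is spanned by a minimal disc in $X$, and a conformal change of this disc majorizes the curve. Varying a harmonic map along a gradient flow is an idea from \cite{LS2}, extended to semi-continuous functions in \cite{LMTV}.

This plan cannot detect the gradient term. In the half-space model, the Euclidean minimal disc spanning a horizontal circle becomes a flat piece of a horosphere. To prove Theorem \ref{thm:main} we push the disc along the gradient flow, stopping each point when $w$ reaches a prescribed level. For a curve of length $2\pi r$ which is almost extremal for the isoperimetric inequality, this improves the area bound by $\frac\pi4p^2r^4+o(r^4)$. The stopping time is an unknown Lipschitz function, but it drops out of the estimate once the energy is measured in a suitable conformal structure. The isoperimetric characterization of upper curvature bounds \cite{LW,SW} then gives the result. Slopes enter upper curvature bounds in a similar way in the work of Alexander and Bishop on warped products \cite{AB}, by different methods.

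\subsection{Structure of the paper}

Section 2 collects facts on area and gradient flows. Section 3 treats conformal changes with semi-continuous factors and conformal metrics on discs. In Section 4 we bound semi-convex functions on minimal discs, and deduce Theorem \ref{thm:f} and the case $p=0$ of Theorem \ref{thm:main}. The gradient term is obtained in Section 5. Section 6 contains the counterexamples.

\section{Metric geometry}

\subsection{Basics and notation}\label{sec:basics}

Our general reference is \cite{BH}. Distances are written $|x,y|$, and $1$-Lipschitz maps are called \emph{short}. The open disc of radius $\rho$ about $0\in\R^2=\mathbb C$ is $D_\rho$, and $D=D_1$. CAT($\kappa$) spaces are complete. A length space \emph{has curvature at most $\kappa$} if each point has a CAT($\kappa$) neighborhood. For this it is enough to have curvature at most $K$ for every $K>\kappa$, as one sees by applying \cite[II.4.9 and II.1.12]{BH} to a small convex ball. In Theorems \ref{thm:main} and \ref{thm:f} the suprema are understood to be finite.

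Call a closed ball $\bar B_R(o)$ \emph{tame} if $\bar B_{2R}(o)$ is CAT($\kappa$) and $16\kappa R^2<\pi^2$. A tame ball is convex and is a short retract of the whole space. Indeed, move each point at distance $t\in[R,2R]$ from $o$ radially to distance $2R-t$, and send all points further out to $o$. This map is short by triangle comparison.

\subsection{Area and fillings}

Let $V$ be a locally Lipschitz map from an open subset of $\R^n$ to a space with an upper curvature bound. At almost every $\zeta$ there is a quadratic form $Q_V\geq0$ with
\[
|V(\zeta'),V(\zeta'')|=Q_V(\zeta'-\zeta'')^{1/2}+o(|\zeta'-\zeta|+|\zeta''-\zeta|),
\]
see \cite{Ki,KS}. For $n=2$, the area of $V$ is $\int\sqrt{\det Q_V}$ and its energy is $E(V)=\int\tr Q_V$. The energy extends to Sobolev maps and is lower semi-continuous \cite{KS}.

For a closed Lipschitz curve $\gamma$ let $\Fill(\gamma)$ be the infimum of the areas of Lipschitz discs with boundary $\gamma$. For curves in a tame ball, $\Fill$ does not depend on the parametrization, is subadditive under concatenation of loops, and vanishes on a path followed by its inverse. It is continuous under uniform convergence with bounded lengths, because the geodesic homotopy between $\varepsilon$-close curves of length at most $L$ has area $O(\varepsilon L)$.

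Let $\delta_K(L)$ be the area of a small round disc of perimeter $L$ in the model surface of curvature $K$, so that
\begin{equation}\label{eq:dehn}
\delta_K(2\pi r)=\pi r^2+\tfrac\pi4Kr^4+O(r^6).
\end{equation}
We use the local version of the theorem of Stadler and Wenger \cite{SW}, which extends \cite{LW} to spaces that are not locally compact; see also \cite{IW}.

\begin{theorem}\label{thm:sw}
Assume that in a complete length space all sufficiently short closed Lipschitz curves $\gamma$ satisfy $\Fill(\gamma)\le\delta_K(\operatorname{length}\gamma)$. Then the space has curvature at most $K$.
\end{theorem}

\subsection{Gradient flows}\label{sec:flows}

Let $X$ have curvature bounded above. A function $g:X\to(-\infty,\infty]$ is \emph{semi-convex} if it is lower semi-continuous, finite on a dense set, and locally $(-\Lambda)$-convex for some $\Lambda$. The last condition means that $g(\gamma(t))+\Lambda t^2/2$ is convex along unit speed geodesics. For a convex function on a CAT(0) space, density can be arranged by passing to the closure of $\{g<\infty\}$. The slope of $g$ is
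\[
|\nabla g|(x)=\limsup_{y\to x}\frac{(g(x)-g(y))^+}{|x,y|}.
\]
A function $w$ is \emph{semi-concave} if $-w$ is semi-convex. Its slope and flow are those of $-w$.

Every point has a neighborhood $O$ and constants $t_0,\Lambda>0$ such that the gradient flow $\Phi$ of $g$ is defined and continuous on $[0,t_0]\times O$ and has the following properties.
\begin{enumerate}
\item[(F1)] $\Phi_t$ is $e^{\Lambda t}$-Lipschitz on $O$.
\item[(F2)] $\Phi$ and $g\circ\Phi$ are Lipschitz on $[\delta,t_0]\times O$ for each $\delta>0$.
\item[(F3)] For $t>0$ a flow line has right speed $|\nabla g|$, and $g$ has right derivative $-|\nabla g|^2$ along it. Moreover, $g(\Phi_tx)\to g(x)$ as $t\to0$.
\item[(F4)] For almost all $t$, as long as $\Phi_tx$ is close to $y$,
\[
\tfrac{d}{dt}\tfrac12|\Phi_tx,y|^2\le g(y)-g(\Phi_tx)+\tfrac\Lambda2|\Phi_tx,y|^2 .
\]
\end{enumerate}
For this, apply \cite{OP} or \cite[Section 3.1]{GN} to a small closed ball. Property (F2) follows from the others and from the bound on the slope at positive times \cite[Theorem 3.5]{MS}, since $g(x)-g(y)\le|\nabla g|(x)\,|x,y|+\frac\Lambda2|x,y|^2$.

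\section{Conformal changes}

\subsection{Generalities}

From now on $X$ has curvature at most $\kappa$, and we treat both theorems together. We put
\[
(g,q)=(f,e^f)\qquad\text{or}\qquad(g,q)=(-w,1/w).
\]
In both cases $g$ is semi-convex and its flow expands area at rate at most $\mu$. The weight $q$ is lower semi-continuous and locally bounded away from zero.

The \emph{$q$-length} $L_q(\gamma)$ of a rectifiable curve is the integral of $q$ with respect to arc length, and $d_q(x,y)$ is the infimum of the $q$-lengths of curves from $x$ to $y$. The space $Y=q\cdot X$ consists of all points at finite $d_q$-distance from $\{q<\infty\}$, with the metric $d_q$. It is a length space in which $\{q<\infty\}$ is dense. The inclusion $Y\to X$ is locally Lipschitz, but it need not be a homeomorphism onto its image. Small closed balls in $Y$ are complete: a subsequence of a Cauchy sequence lies on a curve of finite $q$-length, and converges in $Y$ to the endpoint of this curve in $X$.

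A \emph{polygon} is a piecewise geodesic curve in $X$ on which $g$ is finite. By semi-convexity, $g$ is continuous along it.

\begin{lemma}\label{lem:poly}
If $q(x)$ and $q(y)$ are finite, then $d_q(x,y)$ is the infimum of the $q$-lengths of polygons from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed curve from $x$ to $y$ with $L=L_q(\gamma)<\infty$, and let $\varepsilon$ be small. By averaging, there is $\theta\in[0,\varepsilon)$ with $\varepsilon\sum_jq(\gamma(\theta+j\varepsilon))\le L$. Join $x$, the points $\gamma(\theta+j\varepsilon)$ and $y$ by geodesics. On each edge, $g$ exceeds the linear interpolation of its end values by at most $\Lambda\varepsilon^2$. If $q=1/w$, we also know that $w\ge\varepsilon/L$ at the vertices. Since $e^t$ and $1/t$ are convex, in both cases $q$ is at most $1+O(\varepsilon)$ times the linear interpolation of its end values. So the polygon has $q$-length at most $L+O(\varepsilon)$.
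\end{proof}

A space $S$ \emph{majorizes} a closed polygon $\gamma$ if some short map $S\to Y$ sends a closed curve in $S$ to $\gamma$, in such a way that the length of each arc equals the $q$-length of its image. The next lemma is a variant of \cite[Proposition 2]{LS1}.

\begin{lemma}\label{lem:recog}
Let $B\subset X$ be a tame ball centered at $o\in Y$. If all Jordan polygons in $B$ of sufficiently small $q$-length are majorized by CAT($k$) spaces, then $o$ has a CAT($k$) neighborhood in $Y$. If $X$ is CAT(0) and all Jordan polygons are majorized by CAT(0) spaces, then the completion of $Y$ is CAT(0).
\end{lemma}

\begin{proof}
Geodesics in $B$ are unique, so a closed polygon in $B$ is an edge path in a finite graph. Splitting it repeatedly at a vertex visited twice decomposes it into Jordan polygons and edges run back and forth. Gluing the majorizing spaces at points, we see that all closed polygons of small $q$-length are majorized by CAT($k$) spaces.

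Take four points of $\{q<\infty\}$ close to $o$ in $Y$, and join them cyclically by almost shortest polygons, using Lemma \ref{lem:poly}. The corresponding quadruple in the majorizing space has almost the same sides, and its diagonals are not shorter. In the limit, the four points satisfy the CAT($k$) four-point condition \cite[II.1.10]{BH}. By density this condition holds in a neighborhood of $o$. As in \cite[II.1.11]{BH}, it forces approximate midpoints to converge and small balls to be convex and CAT($k$). Under the second assumption the argument applies to all quadruples.
\end{proof}

\subsection{Surfaces}

We call $\sigma:D\to[0,\infty)$ \emph{$k$-log-subharmonic} if $\log\sigma$ is locally the sum of a subharmonic and a continuous function and $\Delta\log\sigma\ge-k\sigma^2$ weakly. The following consequence of Reshetnyak's theory \cite{R} is \cite[Theorem 4.7 and Corollary 4.5]{LS2}.

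\begin{theorem}\label{thm:resh}
If $\sigma$ is $k$-log-subharmonic and $k\int_D\sigma^2\le2\pi$, then the completion of $\sigma\cdot D$ is CAT($k$).
\end{theorem}

For a Jordan domain $\Omega$ let $\G_\Omega[\psi]$ be the Green potential of $\psi$, with the sign convention $-\Delta\G_\Omega[\psi]=\psi$. Thus $\G_{D_\rho}[1]=(\rho^2-|z|^2)/4$. We need two classical facts about flat discs.

\begin{lemma}\label{lem:flat}
Let $\Omega$ be a smooth Jordan domain and let $H\in C^\infty(\bar\Omega)$ be harmonic. Put $\ell=\int_{\partial\Omega}e^H$ and $A=\int_\Omega e^{2H}$.
\begin{enumerate}
\item[(a)] We have $4\pi A\le\ell^2$ and $\G_\Omega[e^{2H}]\le A/4\pi$.
\item[(b)] Assume that $4\pi A/\ell^2\to1$ along a sequence of such data. After pulling back the metrics $e^H|dz|$ by suitable Riemann maps $D\to\Omega$, we have $2\pi e^H/\ell\to1$ in $L^2(D)$ and locally uniformly.
\end{enumerate}
\end{lemma}

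\begin{proof}
Let $a$ be the inradius of the flat disc $e^H\cdot\Omega$. Bonnesen's inequality $a\ell\ge A+\pi a^2$ holds for all non-positively curved discs \cite{BZ,O}. Equivalently, $(\ell-2\pi a)^2\le\ell^2-4\pi A$. This gives the first claim in (a). By conformal invariance it suffices to prove the second at the origin of $\Omega=D$. The mean $m(t)$ of $e^{2H}$ on $\partial D_t$ is non-decreasing, so Chebyshev's inequality gives
\[
\G_D[e^{2H}](0)=\int_0^1m(t)\,t\log\tfrac1t\,dt\le\tfrac12\int_0^1m(t)\,t\,dt=A/4\pi .
\]

In (b) we have $2\pi a/\ell\to1$. Choose the Riemann map so that $0$ has distance $a$ from the boundary. The exponential map at $0$ is a holomorphic map $D_a\to D$, so $e^{H(0)}\ge a$ by the Schwarz lemma. Write $e^H=|\Psi|$ with $\Psi$ holomorphic. Then
\[
\int_D|\Psi-\Psi(0)|^2=A-\pi|\Psi(0)|^2\le A-\pi a^2=o(\ell^2),
\]
and (b) follows.
\end{proof}

\section{Minimal discs and barriers}

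\subsection{Minimal discs}

The next statement is contained in \cite[Lemma 4.10 and Theorem 4.11]{LS2} and the proof of \cite[Theorem 9]{LS1}.

\begin{theorem}\label{thm:plateau}
Let $B=\bar B_R(o)\subset X$ be tame and let $\Gamma\subset B$ be a Jordan curve of finite length $l$, with $\kappa l^2<4\pi^2$. There is a continuous Sobolev map $v:\bar D\to B$ with the following properties.
\begin{enumerate}
\item $v|_{S^1}$ parametrizes $\Gamma$ weakly monotonically, and $v$ has least energy among the maps to $B$ with the same trace.
\item $v$ is locally Lipschitz in $D$, and $Q_v=\lambda^2|dz|^2$ with $\lambda$ a $\kappa$-log-subharmonic function.
\item The completion $Z$ of $\lambda\cdot D$ is a closed disc with interior $D$. The map $v$ extends to a short map $Z\to X$ which sends $\partial Z$ onto $\Gamma$ bijectively, preserving arc length.
\end{enumerate}
\end{theorem}

Since $B$ is a short retract, $v$ also minimizes the energy among maps to $X$. In the rest of this section $\Gamma$ is a Jordan polygon, and $B,v,\lambda,Z$ are as in the theorem.

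\begin{lemma}\label{lem:exh}
There are smooth Jordan domains $\Omega_j\Subset D$, eventually containing any compact subset of $D$, such that the curves $\partial\Omega_j$ converge uniformly in $Z$ to $\partial Z$, and $\int_{\partial\Omega_j}\psi\lambda\to\int_{\partial Z}\psi$ for each continuous function $\psi$ on $Z$.
\end{lemma}

\begin{proof}
Subdivide $\partial Z$ finely, move the subdivision points slightly into $D$, and join them by curves in $D$ of almost least $\lambda$-length. As $\lambda$ is upper semi-continuous, we may take these curves piecewise linear. The resulting loop is uniformly close to $\partial Z$, so it winds once around a prescribed disc $\bar D_\rho$, $\rho<1$. It therefore contains a simple loop surrounding $\bar D_\rho$. Rounding the corners gives curves $\partial\Omega_j$ whose $\lambda$-lengths have upper limit at most $l$. Parametrize them proportionally to $\lambda$-length. A subsequence converges in $Z$ to a loop in $\partial Z$ of degree $\pm1$ and length at most $l$. So the $\lambda$-lengths tend to $l$, and the limit is a constant speed parametrization of $\partial Z$.
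\end{proof}

\subsection{Variations along the flow}

By compactness we can use the same constants $t_0$ and $\Lambda\ge|\mu|$ at all points of $v(\bar D)$. Set $V(z,t)=\Phi_t(v(z))$. By (F2), $V$ and $g\circ V$ are locally Lipschitz on $D\times(0,t_0)$. Let $P$ be the form $Q_{\Phi_t\circ v}$ at $z$, viewed as a symmetric matrix.

\begin{lemma}\label{lem:var}
Outside a null set $\mathcal N\subset D\times(0,t_0)$ we have
\begin{equation}\label{eq:Q}
Q_V=P-2\,dt\,d(g\circ V)-|\nabla g|^2dt^2,
\end{equation}
and, for every symmetric matrix $M$ with eigenvalues $e^{\pm\beta}$, $\beta\ge0$,
\begin{equation}\label{eq:P}
\tfrac12\tr(MP)\le\lambda^2e^{\mu t}\cosh(\beta+4\Lambda t).
\end{equation}
Inequality \eqref{eq:P} also holds for each fixed $t$ and almost all $z$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a point at which $Q=Q_V$ exists and $g\circ V$ is differentiable. Fix $\xi\in\R^3$ and $\theta>0$. Integrate (F4) over $[0,\varepsilon\theta]$ with $x=V(\zeta)$ and $y=V(\zeta+\varepsilon\xi)$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. This gives
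\[
\tfrac12Q(\theta\partial_t-\xi)-\tfrac12Q(\xi)\le\theta\,d(g\circ V)(\xi)-\tfrac12\theta^2\partial_t(g\circ V).
\]
Divide by $\theta$, let $\theta\to0$, and apply the result to $\pm\xi$. We find $Q(\partial_t,\xi)=-d(g\circ V)(\xi)$. Since $\partial_t(g\circ V)=-|\nabla g|^2$, this is \eqref{eq:Q}.

Now fix $t$. By (F1) and the area assumption, applied to small subdiscs, we have $P\le e^{2\Lambda t}\lambda^2I$ and $\det P\le e^{2\mu t}\lambda^4$ almost everywhere. Hence the larger and the smaller eigenvalue of $P$ are at most $\lambda^2e^{\mu t+\alpha}$ and $\lambda^2e^{\mu t-\alpha}$, for some $0\le\alpha\le(2\Lambda-\mu)t$. This implies \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:barrier}
The function $u=\G_D[\lambda^2]$ is continuous on $\bar D$, vanishes on $S^1$ and satisfies $0\le u\le R^2$. If $h_g$ denotes the harmonic extension of $g\circ v|_{S^1}$, then
\[
g\circ v\le h_g+\mu u\qquad\text{on }D.
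\]
\end{lemma}

\begin{proof}
Since $\lambda^2$ is integrable and locally bounded, $u$ is finite and $C^1$ in $D$. Let $0\le\psi\in C_c^\infty(D)$ and $\varphi=\G_D[\psi]$. Fix $t\in(0,t_0)$ and consider
\[
v'(z)=V(z,\delta+\varepsilon\varphi(z)),
\]
where $\delta,\varepsilon>0$ satisfy $\delta+\varepsilon\varphi\le t$. By (F2), $v'$ and $g\circ v'$ are Sobolev and continuous on $\bar D$. For fixed $\varepsilon$ and almost every $\delta$, almost all points of the graph of $\delta+\varepsilon\varphi$ avoid $\mathcal N$. Then Lemma \ref{lem:var} with $M=I$ gives
\[
E(v')\le E(v)+2\varepsilon\mu\int_D\lambda^2\varphi-2\varepsilon\int_D\langle\nabla\varphi,\nabla(g\circ v')\rangle+O(\delta+\varepsilon^2).
\]
We have $g\circ v'\ge g\circ V(\cdot,t)$ on $D$, while $g\circ v'\le h_g$ and $\partial_\nu\varphi\le0$ on $S^1$. Green's formula therefore yields
\[
\int_D\langle\nabla\varphi,\nabla(g\circ v')\rangle\ge\int_D\psi\,\big(g\circ V(\cdot,t)-h_g\big).
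\]
Also $\int\lambda^2\varphi=\int\psi u$. As $\delta\to0$, the maps $v'$ converge uniformly to a map with the boundary values of $v$. So $\liminf E(v')\ge E(v)$, by semi-continuity and minimality. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
\[
\int_D\psi\,\big(g\circ V(\cdot,t)-h_g-\mu u\big)\le0 .
\]
The bracket is continuous and $\psi$ is arbitrary. So the bracket is non-positive, and the claimed inequality follows as $t\to0$.

The same argument applies to the function $g_0=|o,\cdot|^2$ on $B$. It is $1$-convex, so its flow expands area at rate at most $-2$. Thus $2u\le h_{g_0}-g_0\circ v$, which proves the statements about $u$.
\end{proof}

\subsection{First curvature bounds}\label{sec:first}

In the two cases we define
\[
h=h_g+\mu u,\quad\hat q=e^h\qquad\text{and}\qquad h=-h_g-\mu u,\quad\hat q=1/h,
\]
respectively. Thus $f\circ v\le h$, respectively $w\circ v\ge h$, with equality on $S^1$. Each value of $h$ lies within $|\mu|R^2$ of a value of $f$, respectively $w$, on $\Gamma$. The function $h$ extends continuously to $Z$, because its value at a point of $S^1$ depends only on the image of that point under $v$.

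Assume for the moment that $h>0$ in the second case. Then $q\circ v\le\hat q$ on $Z$, with equality on $\partial Z$. So \emph{$\hat q\cdot Z$ majorizes $\Gamma$}. Since $\hat q$ is continuous and positive, this space is the completion of $\sigma\cdot D$, where
\[
\sigma=\hat q\,\lambda ,
\]
see the proof of \cite[Lemma 4]{LS1}.

Put $L=L_q(\Gamma)$. In any case $\hat q$ is positive and continuous near $\partial Z$. By Lemma \ref{lem:exh} and upper semi-continuity, for $\Omega=\Omega_j$ with $j$ large we find a harmonic function $H\in C^\infty(\bar\Omega)$ such that
\begin{equation}\label{eq:H}
e^H\ge\sigma\ \text{ on }\partial\Omega,\qquad\int_{\partial\Omega}e^H\to L\ \text{ as }j\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:f}]
We have $\Delta\log\sigma\ge-(\kappa+\mu)\lambda^2=-(\kappa+\mu)e^{-2h}\sigma^2$. Let $o\in Y$ and $k>\sup(\kappa+\mu)e^{-2f}$. If $R$ is small, then $\sigma$ is $k$-log-subharmonic, and Theorem \ref{thm:plateau} applies to all Jordan polygons in $B$ with small $L$. The maximum principle gives $\log\sigma\le H+|\kappa+\mu|R^2$ on $\Omega$. Hence $\int_D\sigma^2\le e^{2|\kappa+\mu|R^2}L^2/4\pi$, by Lemma \ref{lem:flat}. For small $L$, Theorem \ref{thm:resh} shows that $\hat q\cdot Z$ is CAT($k$). By Lemma \ref{lem:recog}, $Y$ has curvature at most $k$, and the first claim follows.

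If $X$ is CAT(0) and $\mu=0$, then all balls are tame and $\sigma$ is $0$-log-subharmonic for every Jordan polygon. The second part of Lemma \ref{lem:recog} applies.
\end{proof}

\begin{proposition}\label{prop:first}
In the setting of Theorem \ref{thm:main}, let $k>\sup(\kappa w^2+\mu w)$ and $o\in X$. If $R$ is small, then for all Jordan polygons in $B$ with sufficiently small $L$ we have $h>0$ on $\bar D$,
\begin{equation}\label{eq:sigma}
\Delta h=\mu\lambda^2,\qquad\Delta\log\sigma\ge-k\sigma^2+|\nabla\log h|^2,
\end{equation}
and $\G_{\Omega_j}[\sigma^2]\le L^2$ for large $j$. Moreover, $Y$ has curvature at most $k$.
\end{proposition}

\begin{proof}
Near $o$ the function $w$ is bounded by some $w_0$. Let $C\ge1$ bound $|\kappa|y^2+|\mu|y$ for $0\le y\le w_0+2$. Choose $R$ so small that $|\mu|R^2\le\frac12$, $4CR^2<1$, and $\kappa h^2+\mu h\le k$ for all $\Gamma$. Assume $CL^2<1$, and take $\Omega$ and $H$ as in \eqref{eq:H} with $\int_{\partial\Omega}e^H\le2L$.

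Consider the interval $J$ of all $c\in[0,1]$ with $h+c>0$ on $\bar\Omega$. It contains $1$ and is open in $[0,1]$. For $c\in J$ the function $\sigma_c=\lambda/(h+c)$ satisfies
\begin{equation}\label{eq:sigmac}
\Delta\log\sigma_c\ge-\big(\kappa(h+c)^2+\mu(h+c)\big)\sigma_c^2+|\nabla\log(h+c)|^2\ge-C\sigma_c^2 .
\end{equation}
Put $m(c)=\max\G_\Omega[\sigma_c^2]$. Then $\log\sigma_c\le H+Cm(c)$, and Lemma \ref{lem:flat} gives
\[
m(c)\le e^{2Cm(c)}L^2/4\pi^2 .
\]
So $m(c)\le1/C$ implies $m(c)\le L^2<1/C$. The function $m$ is continuous and $m(1)\le4R^2<1/C$. Hence $m\le L^2$ on all of $J$.

Next, $\Delta\log(h+c)\le\mu(h+c)\sigma_c^2\le C\sigma_c^2$. By the maximum principle, $h+c\ge e^{-1}\min_{\partial\Omega}h>0$ on $\Omega$ for all $c\in J$. So $J$ is closed, and $0\in J$. As $j$ can be arbitrarily large, $h>0$ on $\bar D$, and \eqref{eq:sigmac} gives \eqref{eq:sigma}.

Finally, $\sigma\le e^{H+1}$ implies $\int_D\sigma^2\le3L^2$. The curvature bound follows from Theorem \ref{thm:resh} and Lemma \ref{lem:recog}.
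\end{proof}

\section{The gradient term}

\subsection{An improved filling inequality}

We stay in the setting of Proposition \ref{prop:first} and assume $p>0$. We take $B$ inside a neighborhood $O$ as in Section \ref{sec:flows}, with $w$ bounded on $\Phi([0,t_0]\times O)$. Let $B'\subset B$ be a ball of $Y$ centered at $o$ which is tame for the bound $k$. Filling areas are measured in $Y$.

\begin{proposition}\label{prop:fill}
Let $K>k-p^2$. Every Jordan polygon $\Gamma$ in the interior of $B'$ with sufficiently small $q$-length $2\pi r$ satisfies $\Fill(\Gamma)\le\pi r^2+\frac\pi4Kr^4$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $r\to0$. We suppress its index; the symbols $O$ and $o$ refer to this sequence.

For each $\Gamma$ take $v,\lambda,h,\sigma$ as above. The curves $v|_{\partial\Omega_j}$ converge to $\Gamma$ in $Y$ with bounded lengths, so their filling areas converge. Choose $j$ large, restrict all data to $\Omega_j$, and pull them back to $D$ by a Riemann map, treating $\lambda,\sigma,e^H$ as conformal factors. Now $v$ is Lipschitz on $\bar D$, the function $h$ is in $C^1(\bar D)$, and $0<h\le w\circ v$. We can arrange that
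\begin{equation}\label{eq:contra}
\Fill(v|_{S^1})>\pi r^2+\tfrac\pi4Kr^4,\qquad\int_{S^1}e^H\le2\pi r+r^4 .
\end{equation}
By \eqref{eq:sigma} and the maximum principle,
\begin{equation}\label{eq:pot}
\log\sigma\le H+kU-N,\qquad U=\G_D[\sigma^2]\le4\pi^2r^2,\qquad N=\G_D[|\nabla\log h|^2].
\end{equation}

\emph{Step 1: the discs become round.} The area of $v$ in $Y$ is at most $\int\sigma^2$. So \eqref{eq:contra}, \eqref{eq:pot} and Lemma \ref{lem:flat}(a) give
\begin{equation}\label{eq:pinch}
\pi r^2-O(r^4)\le\int_De^{2H-2N}\le\int_De^{2H}\le\pi r^2+O(r^5).
\end{equation}
By Lemma \ref{lem:flat}(b) we can choose the Riemann maps so that $e^H/r\to1$ in $L^2(D)$ and locally uniformly. Since $\sigma\le(1+O(r^2))e^H$ and $\int\sigma^2\ge\pi r^2-O(r^4)$, we get $\sigma^2/r^2\to1$ in $L^1(D)$, and $\sigma=O(r)$ on compact sets.

By \eqref{eq:pinch}, $N(z_0)=O(r^2)$ at some point $z_0\in D_{1/2}$. On each compact set the Green function with pole $z_0$ has a positive lower bound independent of $z_0$. Hence $\nabla\log h/r$ is bounded in $L^2_{loc}(D)$. Put $h_0=h(0)$. These numbers are bounded above, but may tend to $0$. In the equation $\Delta h=(\mu h\sigma^2)h$ the coefficient is $O(r^2)$ on compact sets, so $h/h_0$ is locally bounded by Harnack's inequality. Thus the functions $(h/h_0-1)/r$ vanish at $0$, have gradients bounded in $L^2_{loc}$, and have Laplacians $O(r)$ on compact sets. By interior elliptic estimates, along a subsequence
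\begin{equation}\label{eq:eta}
(h/h_0-1)/r\to\eta\quad\text{in }C^1_{loc}(D),
\end{equation}
with $\eta$ harmonic. Let $F=\eta+i\eta^*$ be holomorphic with $F(0)=0$.

\emph{Step 2: the area of $v$.} Fix $\rho<1$ with $k-p^2\rho^4<K$; a null set of values of $\rho$ will be excluded in Step 3. We have $N\ge N_\rho:=\G_{D_\rho}[|\nabla\log h|^2]$, where $N_\rho$ is extended by zero. Both $U$ and $N_\rho$ are uniformly $O(r^2)$. Hence
\[
\int_D\sigma^2\le\int_De^{2H}+2r^2\int_D(kU-N_\rho)+o(r^4).
\]
By the symmetry of the Green function,
\[
\int_DU=\tfrac14\int_D\sigma^2(1-|z|^2),\qquad\int_DN_\rho=\tfrac14\int_{D_\rho}|\nabla\log h|^2(\rho^2-|z|^2).
\]
Using Step 1 and $|\nabla\eta|=|F'|$, we obtain
\begin{equation}\label{eq:areav}
\int_D\sigma^2\le\pi r^2+\frac\pi4kr^4-\frac{r^4}2\int_{D_\rho}|F'|^2(\rho^2-|z|^2)+o(r^4).
\end{equation}

\emph{Step 3: pushing the disc.} As $\delta\to0$, the curves $\Phi_\delta\circ v|_{S^1}$ converge to $v|_{S^1}$ uniformly in $Y$, with bounded lengths. Indeed, $w\ge\min h>0$ along the flow lines, (F1) bounds the lengths in $X$, and by (F3) a flow line travels at most $(\delta\sup w)^{1/2}$ in time $\delta$. So we can fix $0<\delta\le r^3$ with
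\begin{equation}\label{eq:contra2}
\Fill(\Phi_\delta\circ v|_{S^1})>\pi r^2+\tfrac\pi4Kr^4 .
\end{equation}

Put $W(z,t)=w(V(z,t))$ and
\[
T=\tfrac12h_0r^2(\rho^2-|z|^2)^+,\qquad\hat h=h+p^2T .
\]
The function $W$ is Lipschitz on $\bar D\times[\delta,t_0]$ and increases in $t$ at rate at least $p^2$. In particular $W\ge h+p^2t$. Let $\tau(z)$ be the least $\tau\ge0$ with $W(z,\delta+\tau)\ge\hat h(z)$. Then $\tau$ is Lipschitz and $0\le\tau\le T$. Define
\[
v'(z)=V(z,\delta+\tau(z)).
\]
Since $w\circ v'\ge\hat h$, this is a Lipschitz disc in $Y$. It agrees with $\Phi_\delta\circ v$ outside $D_\rho$.

Let $Q'$ be the form $Q_{v'}$ with respect to the metric of $X$. We claim that almost everywhere
\begin{equation}\label{eq:Qprime}
Q'\le P+2\,d\tau\,dh+p^2dT^2,
\end{equation}
where $P$ satisfies \eqref{eq:P} with $t=\delta+\tau$. Almost everywhere on $\{\tau=0\}$ we have $d\tau=0$ and $Q'=Q_{\Phi_\delta\circ v}$, so the claim holds there. Over $\{\tau>0\}$ the graph of $\delta+\tau$ lies in the level set
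\[
\big\{W-h+\tfrac12p^2h_0r^2|z|^2=\tfrac12p^2h_0r^2\rho^2\big\}.
\]
By the coarea formula, for almost every $\rho$ this set meets $\mathcal N$ in a set of zero $\mathcal H^2$-measure. We take $\rho$ with this property for all members of our sequence. On $\{\tau>0\}$ we have $w\circ v'=\hat h$. So \eqref{eq:Q} and $|\nabla w|\ge p$ give
\[
Q'\le P+2\,d\tau\,d\hat h-p^2d\tau^2=P+2\,d\tau\,dh+p^2dT^2-p^2(dT-d\tau)^2,
\]
which proves \eqref{eq:Qprime}.

\emph{Step 4: the area of $v'$.} For every positive symmetric matrix $M$ with $\det M=1$ we have $\sqrt{\det Q'}\le\frac12\tr(MQ')$. We choose $M$ on $D_\rho$ so that the terms containing $\tau$ cancel. In a positively oriented orthonormal frame whose first vector points along $\nabla h$, and in the standard frame where $\nabla h=0$, set
\[
M=\begin{pmatrix}1+r\eta&r\eta^*\\[2pt] r\eta^*&\dfrac{1+(r\eta^*)^2}{1+r\eta}\end{pmatrix}.
\]
Then $\det M=1$, $\frac12\tr M=1+\frac12r^2|F|^2+O(r^3)$ and, in complex notation,
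\[
M\nabla h=(1+rF)\nabla h .
\]
In \eqref{eq:P} we now have $\beta=O(r)$ and $t=\tau+O(r^3)=O(r^2)$. Uniformly on $D_\rho$, therefore,
\begin{align*}
\tfrac12\tr(MP)&\le\lambda^2\big(1+\mu\tau+\tfrac12r^2|F|^2+o(r^2)\big),\\
\hat h^{-2}\lambda^2&=\sigma^2\big(1-p^2r^2(\rho^2-|z|^2)+o(r^2)\big),\\
\hat h^{-2}\langle\nabla T,M\nabla T\rangle&=r^4|z|^2+o(r^4).
\end{align*}
The area element of $v'$ in $Y$ is at most $\hat h^{-2}\sqrt{\det Q'}$. Outside $D_\rho$ it is at most $e^{\mu\delta}\sigma^2$. With $\xi=\hat h^{-2}(1+rF)\nabla h$, we deduce from \eqref{eq:Qprime} that
\begin{equation}\label{eq:areapush}
\begin{split}
\Area_Y(v')\le\int_D\sigma^2&+r^4\int_{D_\rho}\Big(\tfrac12|F|^2-p^2(\rho^2-|z|^2)+\tfrac12p^2|z|^2\Big)\\
&+\int_{D_\rho}\big(\mu\sigma^2\tau+\langle\nabla\tau,\xi\rangle\big)+o(r^4).
\end{split}
\end{equation}

The field $\xi$ lies in $W^{1,2}(D_\rho)$, because $\Delta h=\mu\lambda^2$ is bounded. The Cauchy--Riemann equations give $\dv(F\nabla h)=\eta\Delta h+2\langle\nabla\eta,\nabla h\rangle$, so
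\[
\dv\xi=\hat h^{-2}\Big((1+r\eta)\mu\lambda^2+2r\langle\nabla\eta,\nabla h\rangle-2\hat h^{-1}\langle\nabla\hat h,(1+rF)\nabla h\rangle\Big).
\]
By \eqref{eq:eta}, both $\nabla h$ and $\nabla\hat h$ equal $h_0r(\nabla\eta+o(1))$ on $D_\rho$, and $\hat h=h_0(1+o(1))$. So the last two terms in the bracket cancel up to $h_0\,o(r^2)$, and
\[
\dv\xi=\mu\sigma^2+o(r^2)/h_0 .
\]
The function $\tau$ vanishes on $\partial D_\rho$ and satisfies $0\le\tau\le h_0r^2$. Integration by parts now shows that the last integral in \eqref{eq:areapush} is $o(r^4)$.

The terms with $p^2$ in \eqref{eq:areapush} contribute $-\frac\pi4p^2\rho^4r^4$. Finally,
\[
\int_{D_\rho}|F|^2\le\int_{D_\rho}|F'|^2(\rho^2-|z|^2).
\]
Indeed, $F(0)=0$, the monomials $z^n$ are orthogonal for both sides, and for $z^n$ the right side is $n$ times the left. Combining \eqref{eq:areav} and \eqref{eq:areapush}, we arrive at
\[
\Area_Y(v')\le\pi r^2+\tfrac\pi4(k-p^2\rho^4)r^4+o(r^4).
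\]
This contradicts \eqref{eq:contra2} and the choice of $\rho$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k>\sup(\kappa w^2+\mu w)$ and $K'>K>k-p^2$. By Section \ref{sec:basics} it suffices to show that each $o\in Y$ has a CAT($K'$) neighborhood. For $p=0$ this follows from Proposition \ref{prop:first}. For $p>0$ take $B'$ as above, and let $B''$ be the concentric ball of half the radius.

The function $\pi r^2+\frac\pi4Kr^4$ is increasing and superadditive for small $r$. By the decomposition in the proof of Lemma \ref{lem:recog}, the inequality of Proposition \ref{prop:fill} extends to all short closed polygons in the interior of $B'$. By Lemma \ref{lem:poly}, a closed Lipschitz curve in $B''$ of length $L$ is a uniform limit in $Y$ of polygons of $q$-length at most $L+o(1)$. So the inequality holds for all short closed Lipschitz curves in $B''$. Since $B''$ is a short retract of $Y$, the fillings can be taken inside $B''$. In view of \eqref{eq:dehn}, Theorem \ref{thm:sw} shows that $B''$ has curvature at most $K'$.
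\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The slope $|\nabla w|$ is lower semi-continuous \cite[Lemma 3.1]{GN}. Apply Theorem \ref{thm:main} to open balls shrinking to the given point.
\end{proof}

\section{Limits of the formula}\label{sec:ex}

The first example shows that $\mu_w$ in \eqref{eq:point} cannot be replaced by a rate of expansion measured point by point. The phenomenon behind it is familiar from Kosovskii's gluing theorem \cite{Ko}.

\begin{example}
Let $X$ be a thin open shell around the unit sphere $S\subset\R^3$, and let $w=1-3\big||x|-1\big|$. This function is semi-concave. Its flow moves points radially towards $S$ with speed $3$ and fixes $S$. Put $m=6/|x|$ for $|x|<1$ and $m=0$ otherwise. Under the flow, the area element of any Lipschitz disc grows at most by the factor $\exp\int_0^tm(\Phi_sx)\,ds$. Moreover, $wm-|\nabla w|^2$ vanishes on $S$ and is at most $-3$ elsewhere. But $w\le|x|$, so the radial projection from $w^{-1}\cdot X$ to $S$ is short. Thus $w^{-1}\cdot X$ contains an isometric copy of the round sphere and is not non-positively curved.
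\end{example}

The second example shows that the curvature term and the Hessian term cannot be played off against each other at nearby points, even if the slope is constant.

\begin{example}
Equip $X=(-1,\infty)\times\R^2$ with the metric $dt^2+\varphi(t)^2|dx|^2$, where $\varphi=\max\{1,e^{2t}\}$. This space is non-positively curved \cite{AB}, and $w=1+t$ is semi-concave with slope $1$. The half $\{t\le0\}$ is flat with $\Hess w=0$. The half $\{t\ge0\}$ has $K=-4$ and $\tr_\Pi\Hess w\le4$. So the right side of \eqref{eq:smooth} is at most $-1$ for every tangent plane of either half. But $\varphi\ge w$, with equality at $t=0$. Hence $\{t=0\}$ is an isometrically embedded flat plane in $w^{-1}\cdot X$.
\end{example}

The last example shows that the gradient term needs more than the behavior of $w$ on minimal discs.

\begin{example}
Attach a ray to every point of $\R^2$, and on the resulting CAT(0) space $X$ let $w$ be $1$ plus the distance to $\R^2$. This function is Lipschitz, has ascending slope $1$ everywhere, and is constant on every minimal disc. Yet $w^{-1}\cdot X$ contains a flat plane.
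\end{example}

\end{document}
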